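# A Prym–Tyurin divisor in $\mathcal A_7$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Prym–Tyurin map for simply branched $W(E_8)$-covers of the line has maximal rank in every dimension. This gives a parametrization by curves of a divisor in $\mathcal A_7$. No other family built from the reflection representation of a Weyl group has codimension at most one in any $\mathcal A_g$ with $g\ge 7$.

---

Much of what is known about $\mathcal A_g$ for small $g$ comes from describing its general point by a cover of curves. For $g\le5$, étale double covers suffice. Farkas and Verra [FV] used them to prove that the boundary divisor of $\overline{\mathcal A}_6$ is unirational, with the Kodaira dimension of $\mathcal A_6$ as their goal. That problem is now solved: Dittmann, Salvati Manni and Scheithauer [DSS] proved that $\kappa(\mathcal A_6)\geq 0$, and Wang [W] that $\kappa(\mathcal A_6)=0$. Alexeev, Donagi, Farkas, Izadi and Ortega [ADFIO] proved that the general abelian sixfold comes from a $W(E_6)$-cover of $\mathbf P^1$ with $24$ branch points.

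The next space is $\mathcal A_7$, of dimension $28$. Jacobians account for $18$ of its moduli, classical Prym varieties for $21$, and $W(E_6)$-covers of the line for at most $23$. We reach $27$.

Let $\Lambda$ be the $E_8$ lattice and $W$ its Weyl group. Let $\mathrm{Hur}_g$ be the Hurwitz space of connected Galois $W$-covers of $\mathbf P^1$ with $2g+16$ branch points, all of whose local monodromies are reflections, modulo $\mathrm{Aut}(\mathbf P^1)$. It has dimension $2g+13$, and it is irreducible by [K2]. A construction going back to Kanev [K1] and Donagi [D], recalled in Section 1, gives the *Prym–Tyurin map*
$$PT_g:\mathrm{Hur}_g\longrightarrow\mathcal A_g .$$

**Theorem 0.1.** *The map $PT_7$ is generically finite onto its image. The closure of its image is an irreducible divisor in $\mathcal A_7$.*

This is the critical case of a statement in all dimensions.

**Theorem 0.2.** *The map $PT_g$ is dominant for $1\le g\le6$, and generically finite onto its image for $g\ge7$.*

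We let the branch points collide in pairs and then degenerate the base to a chain of rational curves. The monodromies of this degeneration are explicit quadratic forms on the space of linear relations among $g+8$ roots. The dimension of their span bounds the rank of $PT_g$ from below. The idea of using the monodromy cone of a totally degenerate cover is taken from [ADFIO]. The new ingredient is a configuration of fifteen roots, made of a simple system of $E_8$ and one of $A_7$, whose $27$ forms can be shown to be independent by hand.

Among Weyl groups, Theorem 0.1 is optimal.

**Theorem 0.3.** *Let $G$ be an irreducible Weyl group with rational reflection representation $V$. Consider an irreducible family of connected Galois $G$-covers $C\to X$ of smooth curves, of arbitrary fixed genus and branching type. Suppose that the Hodge structures $(H^1(C,\mathbb Q)\otimes V)^G$ have rank $2g\ge14$ and depend on at least $\dim\mathcal A_g-1$ moduli. Then $G=W(E_8)$, $g=7$, and the covers belong to $\mathrm{Hur}_7$.*

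These results fall short of a structure theorem for the general abelian sevenfold, by one parameter. They are also more modest than the birational results of [FV] and [W]: we determine no Kodaira dimension, and we do not compute the slope of the new divisor.

The principal polarization is constructed in Section 1, and the degeneration is studied in Section 2. Section 3 contains the calculation with fifteen roots and the proof of Theorem 0.1. Theorems 0.2 and 0.3 are proved in Section 4. We work over $\mathbb C$.

## 1. Weyl group covers and a map to $\mathcal A_g$

Fix a cover $C\to\mathbf P^1$ in $\mathrm{Hur}_g$, with branch points $p_1,\dots,p_b$, where $b=2g+16$. Let $j:U\hookrightarrow\mathbf P^1$ be their complement, and let $\mathbb L$ be the local system on $U$ with fibre $\Lambda$. Set
$$H:=\operatorname{Im}\bigl\{H^1_c(U,\mathbb L)\to H^1(U,\mathbb L)\bigr\}\big/\text{torsion}.$$
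Then
$$H_{\mathbb Q}=H^1(\mathbf P^1,j_*\mathbb L_{\mathbb Q})=\bigl(H^1(C,\mathbb Q)\otimes\Lambda\bigr)^W .$$
Thus $H$ is a Hodge structure of weight one. It is polarized by the form $\langle\ ,\ \rangle$ obtained from the cup product on $U$ and the inner product on $\Lambda$.

The stalk of $j_*\mathbb L_{\mathbb Q}$ has dimension $7$ at each branch point, so the Euler characteristic of this sheaf is $16-b$. Its $H^0$ and $H^2$ vanish, because $\Lambda^W=0$. Hence $H$ has rank $2g$.

**Lemma 1.1.** *The form $\langle\ ,\ \rangle$ is unimodular on $H$.*

*Proof.* Let $s$ be the reflection in a root $r$. We have $(r,\Lambda)=\mathbb Z$, so $(s-1)\Lambda=\mathbb Zr$. The first cohomology of $\mathbb L$ on a punctured disc around a branch point is therefore $\Lambda/\mathbb Zr$, which is torsion free.

The cokernel of $H^1_c(U,\mathbb L)\to H^1(U,\mathbb L)$ embeds in the direct sum of these local groups. So $H$ is a primitive sublattice of $H^1(U,\mathbb L)/\text{torsion}$, and every homomorphism $H\to\mathbb Z$ extends to $H^1(U,\mathbb L)$. Since $\Lambda$ is unimodular, Poincaré duality represents the extension by a class in $H^1_c(U,\mathbb L)$. It follows that $H\to H^\vee$ is surjective, hence bijective. $\square$

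The principally polarized abelian variety defined by $H$ is the value of $PT_g$ at the cover. In families, the lattices $H$ form a polarized variation of Hodge structure, so $PT_g$ is holomorphic. It is algebraic by Borel's extension theorem [B]. Its generic rank therefore equals the dimension of its image.

By Poincaré duality, we shall also view $H_{\mathbb Q}$ as the quotient of $H_1(U,\mathbb L_{\mathbb Q})$ by the radical of the intersection form.

## 2. The monodromy cone of a totally degenerate cover

Set $n:=g+8$. Let $\mathbf r=(r_1,\dots,r_n)$ be a sequence of roots whose reflections $s_1,\dots,s_n$ generate $W$. Its space of relations
$$M:=\Bigl\{x\in\mathbb Q^n:\ \sum_i x_ir_i=0\Bigr\}$$
has dimension $g$. For $S\subset\{1,\dots,n\}$, define a quadratic form on $M$ by
$$Q_S(x):=\Bigl\|\sum_{i\in S}x_ir_i\Bigr\|^2 .$$
Complementary subsets give the same form, and $Q_{\{i\}}=2x_i^2$.

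Let $\mathcal S$ consist of the $n$ singletons and the segments $\{1,\dots,k\}$ with $2\le k\le n-2$. It has $2n-3=\dim\mathrm{Hur}_g$ elements. We put
$$\mathcal Q(\mathbf r):=\operatorname{span}\{Q_S:S\in\mathcal S\}\subset\operatorname{Sym}^2M^\vee .$$

**Proposition 2.1.** *The generic rank of $PT_g$ is at least $\dim\mathcal Q(\mathbf r)$.*

*Proof.* **The degeneration.** Choose disjoint discs $D_1,\dots,D_n\subset\mathbf P^1$, each containing two branch points, and take the cover with monodromy
$$(s_1,s_1,s_2,s_2,\dots,s_n,s_n).$$
The local system $\mathbb L$ is trivial on the complement $\Sigma$ of the discs.

For $S\in\mathcal S$, choose pairwise disjoint simple loops $\gamma_S\subset\Sigma$, where $\gamma_S$ encloses exactly the discs indexed by $S$. These loops give a pants decomposition of the $2n$-pointed sphere. Pinching them defines a point of $\overline{\mathcal M}_{0,2n}$, with local coordinates $q_S$ that smooth the nodes.

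The monodromy around $q_S=0$ is the Dehn twist along $\gamma_S$. It lifts to $\mathbb L$, since $\mathbb L$ is trivial near $\gamma_S$. We obtain a variation of Hodge structure on the punctured polydisc $(\Delta^*)^{\mathcal S}$, whose period map factors through $PT_g$.

**The monodromy.** Let $c$ be a $1$-cycle on $U$ with coefficients in $\mathbb L_{\mathbb Q}$. Its intersection with $\gamma_S$ is a vector $c\cdot\gamma_S\in\Lambda_{\mathbb Q}$.

If $v\perp r_i$, then $v$ extends to a flat section on $D_i\cap U$. The cycle $\gamma_{\{i\}}\otimes v$ is then homologous to a sum of arbitrarily small loops around the two punctures, so it has zero intersection with $c$. It follows that
$$c\cdot\gamma_{\{i\}}=x_i(c)\,r_i$$
for some $x_i(c)\in\mathbb Q$. The homology relations in $\Sigma$ give
$$x(c)\in M,\qquad c\cdot\gamma_S=\sum_{i\in S}x_i(c)\,r_i .$$

The resulting map $x:H_{\mathbb Q}\to M$ is surjective. Indeed, given $x\in M$, join a base point of $\Sigma$ to each $\partial D_i$ by a path with coefficient $x_ir_i$. This chain has no boundary at the base point. Since $s_ir_i=-r_i$, its boundary on $\partial D_i$ is cancelled by a loop around one branch point of $D_i$, with coefficient $\pm\frac12x_ir_i$. The resulting cycle maps to $\pm x$.

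Let $L\subset H_{\mathbb Q}$ be spanned by the classes $\gamma_S\otimes v$, with $S\in\mathcal S$ and $v\in\Lambda$. It is isotropic, and $L^\perp=\ker x$ has codimension $g$. Hence $L$ is Lagrangian and $H_{\mathbb Q}/L=M$.

The Dehn twist along $\gamma_S$ acts by
$$T_S(c)=c\pm\gamma_S\otimes(c\cdot\gamma_S).$$
It is the identity on $L$ and on $H_{\mathbb Q}/L$, and
$$\langle T_Sc-c,\,c\rangle=\pm Q_S(x(c)).$$

**The period matrix.** Write $q_S=\exp(2\pi i t_S)$, and choose a rational symplectic basis adapted to $L$. The period matrix $\tau(t)$ is then a complex quadratic form on $M$ with positive definite imaginary part. The translation $t_S\mapsto t_S+1$ adds $\epsilon_SQ_S$ to it, for a sign $\epsilon_S$.

Take $v\in M$ such that all $Q_S(v)$ are integers. The function $\exp(2\pi i\,\tau(t)(v))$ is single valued, bounded and nowhere zero on $(\Delta^*)^{\mathcal S}$. It therefore extends to the polydisc as a monomial in the $q_S$ times a unit. By the monodromy just computed, the exponents of the monomial are $\epsilon_SQ_S(v)$. Letting $v$ vary, we find
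$$\tau(t)=\sum_{S\in\mathcal S}\epsilon_S\,t_S\,Q_S+\psi(q),$$
where $\psi$ is holomorphic on the whole polydisc. Thus
$$\frac{\partial\tau}{\partial t_S}=\epsilon_SQ_S+2\pi i\,q_S\frac{\partial\psi}{\partial q_S}\ \longrightarrow\ \epsilon_SQ_S\qquad\text{as }q\to0 .$$
The proposition follows by semicontinuity of the rank. $\square$

## 3. A configuration of fifteen roots

We use the model
$$\Lambda=\Bigl\{v\in\mathbb Z^9:\ \sum v_i\equiv0 \bmod 3\Bigr\}\Big/\mathbb Z(1,\dots,1),$$
with inner product
$$(v,v')=\sum v_iv_i'-\frac19\Bigl(\sum v_i\Bigr)\Bigl(\sum v_i'\Bigr).$$
Let $e_0,\dots,e_8$ be the standard basis of $\mathbb Z^9$, and write $e_{ijk}:=e_i+e_j+e_k$. The roots are the vectors $e_i-e_j$ and $\pm e_{ijk}$, with distinct indices. For two triples $I,J$ one has $(e_I,e_J)=|I\cap J|-1$.

Consider the roots
$$\begin{aligned}
\alpha_1&=e_{024},&\alpha_2&=e_{156},&\alpha_3&=e_{278},&\alpha_4&=-e_{268},\\
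\alpha_5&=-e_{057},&\alpha_6&=-e_{148},&\alpha_7&=-e_{235},&\alpha_8&=e_{058}.
\end{aligned}$$
We have $(\alpha_k,\alpha_{k+1})=-1$ for $1\le k\le6$, and $(\alpha_5,\alpha_8)=-1$. All other pairs are orthogonal. These roots form a simple system of $E_8$, so their reflections generate $W$.

Next we take the following simple system of type $A_7$:
$$\begin{aligned}
\beta_1&=e_2-e_5,&\beta_2&=e_5-e_7,&\beta_3&=e_7-e_1,&\beta_4&=e_1-e_8,\\
\beta_5&=e_8-e_3,&\beta_6&=e_3-e_6,&\beta_7&=e_6-e_4.
\end{aligned}$$
Set
$$\mathbf r_7:=(\beta_1,\dots,\beta_7,\alpha_8,\alpha_7,\dots,\alpha_1).$$

A relation among these roots is an identity $\sum y_j\beta_j=\sum a_k\alpha_k$. We may thus identify $M$ with the span of the $\beta_j$, that is, with the space of vectors
$$z=z_1e_1+\dots+z_8e_8,\qquad z_1+\dots+z_8=0 .$$
The linear forms $z_1,\dots,z_7$ are a basis of $M^\vee$. Up to sign, the fifteen coordinates on $M$ are
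$$\begin{aligned}
y_1&=z_2,& a_1&=z_1+z_2,\\
y_2&=z_2+z_5,& a_2&=2z_1+z_2-z_4,\\
y_3&=z_2+z_5+z_7,& a_3&=2z_1+z_2-2z_4-z_5-z_6,\\
y_4&=z_1+z_2+z_5+z_7,& a_4&=3z_1+z_2+z_3-2z_4-z_5-z_6,\\
y_5&=-z_3-z_4-z_6,& a_5&=3z_1+z_2+z_3-3z_4-2z_5-z_6-z_7,\\
y_6&=-z_4-z_6,& a_6&=2z_1+z_2+z_3-2z_4-z_5,\\
y_7&=-z_4,& a_7&=z_1-z_4-z_5,\\
&& a_8&=z_1-2z_4-z_5-z_6-z_7 .
\end{aligned}$$
The formulas for the $a_k$ are verified by the following identity in $\mathbb Q^9$:
$$\sum a_k\alpha_k=z+(-z_1-z_3+z_4+z_5)(1,\dots,1).$$

**Proposition 3.1.** *The space $\mathcal Q(\mathbf r_7)$ has dimension $27$.*

*Proof.* The space $\mathcal Q(\mathbf r_7)$ contains the squares $y_j^2$ and $a_k^2$. Using the segments and their complements, it also contains
$$\Bigl\|\sum_{i\le j}y_i\beta_i\Bigr\|^2\quad(1\le j\le7),\qquad\Bigl\|\sum_{i\le k}a_i\alpha_i\Bigr\|^2\quad(1\le k\le8).$$
In each of the two Dynkin diagrams, every vertex but the first is adjacent to exactly one earlier vertex. Taking successive differences, we see that $\mathcal Q(\mathbf r_7)$ contains all products $y_jy_{j+1}$, as well as $a_ka_l$ whenever $\alpha_k$ and $\alpha_l$ are adjacent.

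An element of the annihilator of $\mathcal Q(\mathbf r_7)$ is therefore a symmetric bilinear form $B$ on $M^\vee$ for which the planes $\langle y_j,y_{j+1}\rangle$, and the planes $\langle a_k,a_l\rangle$ with $\alpha_k,\alpha_l$ adjacent, are totally isotropic. Since $\dim\operatorname{Sym}^2M^\vee=28$ and $|\mathcal S|=27$, it suffices to show that $B$ is determined by a single number.

Write $b_{ij}:=B(z_i,z_j)$ and $s:=b_{45}$. Each of $z_1,\dots,z_8$ lies in one of the planes $\langle y_j,y_{j+1}\rangle$, so $b_{ii}=0$. We apply the other conditions in the following order. Each line uses the ones above it.

| Condition | Consequence |
|---|---|
| $a_1=z_1+z_2$ is isotropic | $b_{12}=0$ |
| $a_4-a_3=z_1+z_3$ is isotropic | $b_{13}=0$ |
| $a_2-a_1=z_1-z_4$ is isotropic | $b_{14}=0$ |
| $a_2$ is isotropic | $b_{24}=0$ |
| $y_2$ is isotropic | $b_{25}=0$ |
| $y_6$ is isotropic | $b_{46}=0$ |
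| $a_7$ is isotropic | $b_{15}=s$ |
| $a_2-a_3=z_4+z_5+z_6$ is isotropic | $b_{56}=-s$ |
| $a_8$ and $a_5-a_6=a_8+z_4$ are isotropic | $b_{47}=-s$ |
| $a_4-a_5=z_4+z_5+z_7$ is isotropic | $b_{57}=0$ |
| $y_3$ is isotropic | $b_{27}=0$ |
| $y_4$ is isotropic | $b_{17}=-s$ |
| $a_6-a_7=z_1+z_2+z_3-z_4$ is isotropic | $b_{23}=b_{34}$ |
| $a_5-a_8=2z_1+z_2+z_3-z_4-z_5$ is isotropic | $b_{35}=-s$ |
| $B(a_7,\,a_6-a_7)=0$ | $b_{23}=b_{34}=s$ |
| $y_5$ is isotropic | $b_{36}=-s$ |
| $B(a_3,\,a_4-a_3)=0$ | $b_{16}=0$ |
| $B(a_2,\,a_2-a_3)=0$ | $b_{26}=-s$ |
| $a_5-a_6=z_1-z_4-z_5-z_6-z_7$ is isotropic | $b_{67}=s$ |
| $z_8=-(z_1+\dots+z_7)$ is isotropic | $b_{37}=s$ |

All $21$ entries $b_{ij}$ with $1\le i<j\le7$ are thus determined by $s$. $\square$

*Proof of Theorem 0.1.* By Propositions 2.1 and 3.1, the map $PT_7$ has generic rank at least $27$. Its source is irreducible of dimension $27$, and $\dim\mathcal A_7=28$. $\square$

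## 4. Prym–Tyurin loci in arbitrary dimension

*Proof of Theorem 0.2.* Suppose first that $g\le6$. Let $\mathbf r_g$ be obtained from $\mathbf r_7$ by deleting its first $7-g$ terms. It still contains a simple system of $E_8$. Deleting the first root of a sequence replaces $M$ by the hyperplane $x_1=0$, and replaces $\mathcal Q(\mathbf r)$ by its restriction to that hyperplane.

By the proof of Proposition 3.1, the annihilator of $\mathcal Q(\mathbf r_7)$ is spanned by the tensor $B\in\operatorname{Sym}^2M$ with $s=1$. Since $B(y_1,z_3)=b_{23}=1$, this tensor does not lie in the symmetric square of the hyperplane $y_1=0$. Hence $\mathcal Q(\mathbf r_6)$ consists of all quadratic forms on that hyperplane. Further restriction preserves this property, so
$$\dim\mathcal Q(\mathbf r_g)=\frac{g(g+1)}2\qquad(g\le6).$$
Proposition 2.1 shows that $PT_g$ is dominant.

For $g\ge7$, we construct inductively a sequence whose forms $Q_S$, for $S\in\mathcal S$, are independent. The case $g=7$ is Proposition 3.1. Given such a sequence $(r_1,\dots,r_n)$, put in front of it a root $r_0$ with $(r_0,r_1)\ne0$. The new space of relations $M'$ contains $M$ as the hyperplane $x_0=0$.

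Apart from $Q_{\{0\}}$ and $Q_{\{0,1\}}$, the new forms restrict on $M$ to the $2n-3$ old ones. Their span also contains $x_0^2$ and $x_0x_1$, because
$$Q_{\{0,1\}}=2x_0^2+2x_1^2+2(r_0,r_1)\,x_0x_1 .$$
These two forms vanish on $M$. They are independent, since $x_0\neq0$ on $M'$ and $x_1\ne0$ on $M$. The new span therefore has dimension $2n-1$, which completes the induction. By Proposition 2.1, the generic rank of $PT_g$ is $2g+13=\dim\mathrm{Hur}_g$. $\square$

*Proof of Theorem 0.3.* Let $h$ be the genus of $X$, let $b$ be the number of branch points, and put $r:=\dim V$. Let $c_i\ge1$ be the codimension in $V$ of the fixed space of the $i$-th local monodromy. The Euler characteristic calculation of Section 1 gives
$$2g=r(2h-2)+\sum_{i=1}^bc_i. \tag{1}$$
The number $m$ of moduli of the Hodge structures is at most $3h-3+b$. For $g\ge7$ we have $3g<\dim\mathcal A_g-1$, so any case with $m\le3g$ is excluded.

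If $h\ge1$, then (1) gives $b\le2g-2(h-1)$, and in particular $h-1\le g$. Thus $m\le2g+h-1\le3g$. We may therefore assume that $X=\mathbf P^1$.

If $G$ has type $A_r$, then $V\oplus\mathbb Q$ is the permutation representation of $\mathfrak S_{r+1}$. The Hodge structure is the first cohomology of the curve $C/\mathfrak S_r$, so $m\le3g-3$.

If $G$ has type $B_r$, $C_r$ or $D_r$, then $V$ is induced from a character of order two of the stabilizer of a coordinate axis. The Hodge structure is then that of the Prym variety of a double cover. Suppose that the base of this double cover has genus $h'$ and that there are $b'$ branch points. Then $2g=2h'-2+b'$, and
$$m\le3h'-3+b'=2g+h'-1\le3g .$$

In the remaining cases $G$ is exceptional, so $r\le8$. Now (1) gives
$$m\le b-3\le2g+2r-3\le2g+13 .$$
For $g\ge8$ this is less than $\dim\mathcal A_g-1$. For $g=7$, the hypothesis $m\ge27$ forces equality throughout. Hence $r=8$, $b=30$ and every $c_i$ equals $1$. So $G=W(E_8)$ and all local monodromies are reflections. $\square$
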